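\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Hyp{\mathbb H}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\HC{\mathcal H}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\LG{\mathcal L}
\def\RG{{\mathcal{R}'}}
\def\RGC{\mathcal{R}}

\begin{document}

\title{A short proof of the boundary theorem for the ray graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bavard and Walker identified the Gromov boundary of the ray graph with the space of cliques of high-filling rays, which is a quotient of a subset of the circle. We give a short proof of their theorem. We attach a set of unicorn loops to every pair of rays, and check that these sets form slim triangles in the whole completed ray graph and persist when the rays are perturbed. One criterion for the divergence of Gromov products then gives both the bijection and the homeomorphism.
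\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $S$ be the complement of a Cantor set in the plane. Calegari \cite{Calegari} proposed the \emph{ray graph} $\RG$ as a substitute for the curve graph of $S$, and Bavard \cite{Bavard} showed that it is Gromov-hyperbolic and unbounded. Her proof of hyperbolicity uses the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}. For surfaces of finite type, Pho-On \cite{Pho-On} used an infinite version of these paths to describe the boundaries of arc graphs and curve graphs.

The boundary of $\RG$ was determined by Bavard and Walker \cite{BW}, who later carried their argument over to other surfaces \cite{BW2}. They sort rays into loop-filling, ray-filling, $k$-filling and high-filling ones, and study the unicorn paths of each kind. They then compare these paths with quasi-geodesics, and compare two topologies by recording how rays cross an equator. Abbott, Bar-Natan and Vadnere \cite{ABV} report a small gap in the proof of surjectivity. It is filled in an appendix to their paper by Chen, who builds on the machinery of \cite{BW}.

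\subsection{Results}

The simple geodesics which come out of the puncture $\infty$ form a compact subset of a circle. They are the vertices of the \emph{completed ray graph} $\RGC$, in which an edge joins two geodesics that do not cross. Vertices outside the component of $\RG$ are called \emph{high-filling}. Let $\HC$ be the set of these, with the topology of the circle, and let $\E$ be the quotient space obtained by collapsing each component of $\RGC$ in $\HC$ to a point. We reprove the following result, which consists of Theorems 2.8.1, 5.1.1 and 5.4.3 of \cite{BW}.

\begin{theorem*}[Bavard--Walker]\leavevmode
\begin{enumerate}
\item The ray graph is quasi-isometric to the component of $\RGC$ which contains it. Every other component is a clique.
\item The unicorn path from a loop towards a long ray $l$ converges to a point of $\partial\RG$ if and only if $l$ is high-filling. This point depends only on the clique of $l$, and the resulting map $F:\E\to\partial\RG$ is a bijection.
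\item The map $F$ is a homeomorphism.
\end{enumerate}
\end{theorem*}

The simplification comes from working in $\RGC$ throughout. We define a set of unicorns $U(x,y)$ for \emph{any} two vertices, by a linking condition in the universal cover. This condition is open, and the slim triangle lemma holds for any three vertices, with a proof of a few lines. Part (1) follows from that lemma and one planar observation. Parts (2) and (3) are formal consequences of the next statement (Proposition~\ref{prop:criterion}).

\begin{proposition*}
Suppose two sequences of loops converge on the circle to $x$ and $y$. Their Gromov products tend to infinity if and only if $x$ and $y$ are high-filling and do not cross.
\end{proposition*}

We need no equator, no intermediate notions of filling, and no quasi-geodesic representatives of boundary points. Apart from standard facts about hyperbolic surfaces and Gromov boundaries, the only result we quote is Bavard's Theorem~\ref{theorem:bavard}, which \cite{BW} also takes as its starting point.

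Several ingredients are adapted from earlier work. The surgery in Lemma~\ref{lemma:triangle} and the logarithmic estimate in Lemma~\ref{lemma:geodesic} come from \cite{HPW}, and we turn that estimate into a uniform one as Bowditch does in \cite[Proposition 3.1]{Bowditch}. Lemma~\ref{lemma:path} has counterparts in \cite{Pho-On} and \cite{BW}; its use of compactness goes back to Kobayashi \cite{Kobayashi} and to Luo (see \cite{MM}). The first two cases of Proposition~\ref{prop:criterion} follow the ideas by which Pho-On shows that his map is well defined and injective. The argument for cliques is that of \cite[Lemma 2.7.4]{BW}, and Lemma~\ref{lemma:face} is close to a step in the proof of \cite[Lemma 3.5.3]{BW}.

\subsection{Outline}

Section~\ref{section:graph} sets up the graphs. Section~\ref{section:unicorns} introduces unicorns and proves part (1). Section~\ref{section:products} proves the proposition, and Section~\ref{section:boundary} deduces parts (2) and (3).

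\section{The completed ray graph}\label{section:graph}

\subsection{Rays and the conical cover}

Write $S=\Sph^2-(K\cup\{\infty\})$, where $K$ is the Cantor set, and give $S$ a complete hyperbolic metric of the first kind. The puncture $\infty$ is then a cusp. We take the universal cover to be the upper half-plane $\Hyp^2$, normalized so that its point at infinity is a lift of this cusp, with stabilizer generated by $z\mapsto z+1$. The quotient of $\Hyp^2$ by this translation is the \emph{conical cover}. Its boundary $\R/\Z$ will be called \emph{the circle}.

The downward vertical line ending at $t\in\R$ projects to a geodesic of $S$ which comes out of the cusp. This identifies the circle with the set of all such oriented geodesics. We call one of them a \emph{ray} if it is simple, and we write $E$ for the set of rays. A ray is a \emph{loop} if it returns to $\infty$, a \emph{short ray} if it tends to a point of $K$, and a \emph{long ray} otherwise. Thus loops are oriented, and they count as rays. As in \cite{Bavard, BW}, we identify isotopy classes of loops and short rays with their geodesic representatives.

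Two geodesics \emph{cross} if they meet transversely, or equivalently if they have lifts with linked endpoints. Rays $x$ and $y$ which do not cross are \emph{adjacent}, written $x\sim y$. This means that they are disjoint, or equal, or the two orientations of one loop.

We use the following standard facts. Loops are properly embedded, and two loops cross finitely many times. A properly embedded arc from $\infty$ to $\infty$ is essential if its lifts have distinct endpoints. In that case it straightens to a loop, and disjoint arcs straighten to adjacent loops, because disjoint lifts cannot have linked endpoints.

\subsection{The ray graphs}

The \emph{completed ray graph} $\RGC$ has vertex set $E$, and its edges join distinct adjacent rays. Its distance $d$ takes values in $\N\cup\{\infty\}$. The \emph{ray graph} $\RG$ is the subgraph spanned by the short rays. The \emph{loop graph} $\LG$ is the subgraph spanned by the loops, and $d_\LG$ is its own path metric.

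\begin{theorem}[{Bavard \cite[Section 3]{Bavard}}]\label{theorem:bavard}
The graphs $\RG$ and $\LG$ are connected and Gromov-hyperbolic. Every short ray is disjoint from some loop, and choosing such a loop for each short ray defines a quasi-isometry $\RG\to\LG$.
\end{theorem}

Loops are unoriented in \cite{Bavard}, but forgetting orientations changes $d_\LG$ by at most $1$. By the theorem, one component $\M$ of $\RGC$ contains all loops and short rays. We call it the \emph{main component}. The rays in $\HC=E-\M$ are \emph{high-filling}; in particular they are long and cross every loop.

\begin{lemma}\label{lemma:compact}
The set $E$ and all balls $\{y : d(x,y)\le n\}$ are compact subsets of the circle.
\end{lemma}

\begin{proof}
Linking is an open condition on endpoints, so crossing is an open condition on pairs of points of the circle. Hence the set $E$ of geodesics which do not cross themselves is closed, and $\sim$ is closed in $E\times E$. If $A\subseteq E$ is compact, so is $\{(u,v)\in A\times E: u\sim v\}$. The projection of this set to the second factor is the $1$-neighborhood of $A$. The claim about balls follows by induction on $n$.
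\end{proof}

\section{Unicorns and unicorn paths}\label{section:unicorns}

\subsection{Unicorns of two rays}

\begin{definition}\label{def:unicorn}
Let $x$ and $y$ be rays which cross at a point $m$. Let $\tilde x$ and $\tilde y$ be their lifts through a lift $\tilde m$ of $m$, and let $p,q\in\partial\Hyp^2$ be the starting points of $\tilde x$ and $\tilde y$. These points are distinct, since $\tilde x$ crosses $\tilde y$. If the geodesic $pq$ from $p$ to $q$ has simple projection, we call this loop the \emph{unicorn of $(x,y)$ with corner $m$}. The set of all unicorns of $(x,y)$ is denoted by $U(x,y)$.
\end{definition}

In other words, we follow $x$ to $m$, return along $y$, and straighten. Only the straightened arc is required to be simple.

\begin{lemma}\label{lemma:open}
The set $U(x,y)$ is empty if and only if $x\sim y$. If $c\in U(x,y)$, then $c\in U(x',y')$ for all rays $x'$ and $y'$ close enough to $x$ and $y$ on the circle.
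\end{lemma}

\begin{proof}
Adjacent rays have no unicorns by definition. If $x$ and $y$ cross, cut $x$ at a crossing point, and follow $y$ until it first meets the resulting initial segment of $x$. There is a first such point $m$, because the segment is closed in $S$ and $y$ starts off disjoint from it. The arc which follows $x$ to $m$ and returns along $y$ is embedded, so it straightens to a unicorn.

For the second claim, $x'$ and $y'$ have lifts which start at $p$ and $q$ and end near the ends of $\tilde x$ and $\tilde y$. These lifts still cross.
\end{proof}

\subsection{Slim triangles}

Suppose that a ray $z$ crosses a loop $c$, and follow $z$ until it first meets $c$. This initial segment of $z$, together with either half of $c$, is an embedded arc which can be pushed off $c$. In the universal cover we see a lift $pq$ of $c$ crossed by a lift $\tilde z$ of $z$, starting at some point $r$. Both $pr$ and $rq$ therefore project to loops adjacent to $c$. We call this \emph{surgery of $c$ along $z$}.

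\begin{lemma}\label{lemma:triangle}
Let $x,y,z$ be rays and let $c\in U(x,y)$. Then $c$ is adjacent to $z$ or to an element of $U(x,z)\cup U(z,y)$. In particular, if $x\sim z\sim y$, then $z$ is adjacent to every element of $U(x,y)$.
\end{lemma}

\begin{proof}
Suppose that $z$ crosses $c$. Lift $c$ to $pq$ as in Definition~\ref{def:unicorn}, and do surgery along $z$ (Figure~\ref{figure:triangle}). The geodesic $\tilde z$ separates $p$ from $q$, so it meets the broken geodesic $p\tilde m q$. It does not end at $p$ or $q$, so it crosses $\tilde x$ or $\tilde y$. In the first case $pr$ projects to an element of $U(x,z)$, and in the second $rq$ projects to an element of $U(z,y)$. Both loops are adjacent to $c$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-0.5,0)--(8.5,0);
\draw[very thick] (0,0) arc (180:0:3);
\draw (0,0) arc (180:0:2.25);
\draw (6,0) arc (0:180:2.25);
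\draw (8,0) arc (0:180:1.5);
\draw[very thick,dashed] (8,0) arc (0:180:1);
\fill (3,2.121) circle (2pt);
\node[below] at (0,0) {$p$};
\node[below] at (6,0) {$q$};
\node[below] at (8,0) {$r$};
\node at (3,2.47) {$\tilde m$};
\node at (4.15,0.5) {$\tilde x$};
\node at (1.85,0.5) {$\tilde y$};
\node at (7.6,1.4) {$\tilde z$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lemma:triangle}. Here $\tilde z$ crosses $\tilde y$, and the dashed geodesic $rq$ projects to a unicorn of $(z,y)$.}
\label{figure:triangle}
\end{figure}

\subsection{Unicorn paths}

Given a loop $a$ and a ray $x$, we build the \emph{unicorn path} $P(a,x)=(a_0,a_1,\ldots)$ by repeated surgery along $x$. Set $a_0=a$, and stop as soon as $a_k\sim x$. If $x$ crosses $a$, let $a_1$ be the unicorn of $(x,a)$ whose corner is the first point of $x$ on $a$. If $x$ crosses $a_k\in U(x,a)$, run the proof of Lemma~\ref{lemma:triangle} with $y=a$ and $z=x$. Since $x$ is simple, $\tilde z$ does not meet $\tilde x$, so it crosses $\tilde y$ strictly between $q$ and $\tilde m$. Let $a_{k+1}$ be the projection of $rq$. It is a unicorn of $(x,a)$ whose corner comes strictly earlier on $a$ than that of $a_k$.

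Thus $P(a,x)$ is a path in $\LG$, and its terms after $a_0$ are unicorns of $(x,a)$ with distinct corners. For a long ray it is the infinite unicorn path of \cite[Definition 3.3.1]{BW}.

\begin{lemma}\label{lemma:path}
Either $P(a,x)$ is finite and its last term is adjacent to $x$, or it is infinite and converges to $x$ on the circle. It is finite if $x$ is a loop. In all cases
\[
\sup_k d(a,a_k)\ge d(a,x)-1 .
\]
\end{lemma}

\begin{proof}
If $x$ is a loop, there are only finitely many possible corners. If the path is finite, the inequality is clear. Suppose it is infinite, and lift $x$ to the vertical line ending at $t\in\R$. The corners determine distinct lifts of $a$ which cross this line. Each is a half-circle over $t$, and the starting point of the $k$-th one represents $a_k$ in $\R/\Z$. These half-circles have diameter at most $1$, since they do not cross the vertical lifts of $a$. The lifts of $a$ are locally finite in $\Hyp^2$, so the diameters tend to $0$. Hence $a_k\to x$. By Lemma~\ref{lemma:compact}, any ball about $a$ which contains all the $a_k$ also contains $x$.
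\end{proof}

\subsection{Connected components of $\RGC$}

\begin{theorem}\label{theorem:components}
Every component of $\RGC$ other than $\M$ is a clique. Every vertex of $\M$ is within distance $2$ of a loop, and $d\le d_\LG\le 6d$ on pairs of loops. The inclusions into $\M$ of $\LG$, of $\RG$, and of the subgraph spanned by all loops and short rays are quasi-isometries.
\end{theorem}

The proof needs one fact about the sphere.

\begin{lemma}\label{lemma:face}
If two loops $a$ and $b$ are adjacent to the same ray $v$, then $d_\LG(a,b)\le2$.
\end{lemma}

\begin{proof}
We may assume that $v$ is not a loop. Then $v$ lies in a face $D$ of the finite connected graph $a\cup b\cup\{\infty\}\subset\Sph^2$, and $D$ is an open disk. If $D$ missed $K$, it would lift to a finite-sided polygon in $\Hyp^2$ whose ideal vertices are lifts of $\infty$. A complete geodesic in such a polygon joins two ideal vertices, so $v$ would be a loop. Hence $D$ meets $K$. The face $D$ has a corner at $\infty$, so we can draw in $D-K$ a lasso based at $\infty$ which encloses a small nonempty part of $K$. It straightens to a loop adjacent to both $a$ and $b$.
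\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:components}]
Every interior vertex of a geodesic in $\RGC$ is adjacent to a loop. Indeed, its two neighbors on the geodesic cross, so they have a unicorn, and Lemma~\ref{lemma:triangle} applies. It follows that a component without loops contains no geodesic of length $2$, so it is a clique. It also follows that every vertex of $\M$ is within distance $2$ of a loop.

Given a geodesic of $\RGC$ between two loops, choose a loop adjacent to each interior vertex. We see that $d_\LG\le 6d$ will follow if we prove that
\[
a\sim v\sim w\sim b \quad\Longrightarrow\quad d_\LG(a,b)\le 6
\]
for loops $a,b$ and rays $v,w$. Let $c\in U(b,a)$. If $c\sim w$, then $d_\LG(c,b)\le2$ by Lemma~\ref{lemma:face}. Otherwise, since $U(b,w)$ is empty, Lemma~\ref{lemma:triangle} gives $c'\in U(w,a)$ with $c\sim c'$. The ray $v$ is adjacent to $w$ and $a$, hence to $c'$. So $d_\LG(a,c')\le2$ and $d_\LG(a,c)\le3$.

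Now $P(a,b)$, followed by $b$, is a path in $\LG$ from $a$ to $b$. We have shown that each of its vertices is within $3$ of $a$ or within $2$ of $b$ in $\LG$. Therefore $d_\LG(a,b)\le 3+1+2$.

The inequality $d\le d_\LG$ is obvious, so $\LG\to\M$ is a quasi-isometry. The inclusion of $\RG$ is within distance $1$ of the composition $\RG\to\LG\to\M$ given by Theorem~\ref{theorem:bavard}. In the graph of loops and short rays, every vertex is adjacent to a loop, and the distance between loops lies between $d$ and $d_\LG$.
\end{proof}

\section{Gromov boundaries and unicorns}\label{section:products}

\subsection{The Gromov boundary}\label{section:gromov}

The facts recalled here hold in any hyperbolic geodesic space $X$, proper or not; see \cite[Section 5]{Vaisala}. The Gromov product is
\[
(x\cdot y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).
\]
Moving the basepoint from $o$ to $o'$ changes it by at most $d(o,o')$. Points of $\partial X$ are represented by sequences with $(x_i\cdot x_j)_o\to\infty$ as $i,j\to\infty$, and two such sequences represent the same point when $(x_i\cdot y_j)_o\to\infty$. The product extends to $X\cup\partial X$, where for some $\delta$ it satisfies
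\begin{equation}\label{eq:hyperbolic}
(u\cdot w)_o\ge\min\{(u\cdot v)_o,(v\cdot w)_o\}-\delta .
\end{equation}
A sequence $(u_n)$ in $X$ represents $\xi\in\partial X$ if and only if $(u_n\cdot\xi)_o\to\infty$. The boundary is metrizable, and the same condition describes convergence of sequences in $\partial X$.

Quasi-isometries of geodesic spaces preserve hyperbolicity and induce homeomorphisms of boundaries. By Theorems~\ref{theorem:bavard} and~\ref{theorem:components}, $\M$ is hyperbolic, and we may identify $\partial\RG$ with $\partial\M$. Each of its points is represented by a sequence of loops. From now on all products are taken in $\M$, and $o$ is a fixed loop.

\subsection{Unicorns and geodesics}

The endpoints in the next lemma are allowed to be long rays. This will be essential in the last case of Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lemma:geodesic}
If $x,y\in\M$ and $c\in U(x,y)$, then $c$ is within distance $7$ of every geodesic of $\M$ from $x$ to $y$. In particular $(x\cdot y)_c\le7$.
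\end{lemma}

\begin{proof}
First, if a path has length at most $2^h$, then every unicorn of its endpoints is within distance $h$ of it. For $h=0$ there are no unicorns, and the inductive step is Lemma~\ref{lemma:triangle} with $z$ a middle vertex.

Now let $v_0,\ldots,v_n$ be a geodesic. Choose $i\le j$ and $c\in U(v_i,v_j)$ so as to maximize the distance $D$ from $c$ to $\{v_i,\ldots,v_j\}$. A maximum exists by the first paragraph, unless there are no unicorns to consider. Suppose that $D\ge8$. Let $v_k$ and $v_l$ be the first and last of $v_i,\ldots,v_j$ within distance $D+3$ of $c$. Then
\[
l-k\le 2D+6\le 2^{D-3}.
\]
If $k=i$, then $U(v_i,v_k)$ is empty. Otherwise all of $v_i,\ldots,v_k$ are at distance at least $D+3$ from $c$, while every element of $U(v_i,v_k)$ is within $D$ of one of them. Either way, no element of $U(v_i,v_k)$ is within $2$ of $c$. The same holds for $U(v_l,v_j)$, and of course for $v_k$ and $v_l$.

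Apply Lemma~\ref{lemma:triangle} with $z=v_k$, and then with $z=v_l$. We obtain $c\sim c'\sim c''$ with $c'\in U(v_k,v_j)$ and $c''\in U(v_k,v_l)$. By the first paragraph, $c''$ is within $D-3$ of $\{v_k,\ldots,v_l\}$. So $D\le D-1$, which is absurd.
\end{proof}

\subsection{Gromov products and convergence on the circle}

\begin{proposition}\label{prop:criterion}
Let $(a_i)$ and $(b_j)$ be sequences of loops which converge on the circle to $x$ and $y$. Then $(a_i\cdot b_j)_o\to\infty$ as $i,j\to\infty$ if and only if $x$ and $y$ are high-filling and $x\sim y$.
\end{proposition}

\begin{proof}
In each case we choose a unicorn of the limits. It persists by Lemma~\ref{lemma:open}, and it controls the products by Lemma~\ref{lemma:geodesic}.

\smallskip
\emph{Case 1: $x$ and $y$ are high-filling and adjacent.} Let $N\ge1$. Since $d(o,x)=\infty$, Lemma~\ref{lemma:path} gives $c\in U(x,o)$ with $d(o,c)\ge N$. The ray $y$ crosses $c$ and $U(x,y)$ is empty, so by Lemma~\ref{lemma:triangle} there is $c'\in U(y,o)$ adjacent to $c$. For large $i$ and $j$ we have $c\in U(a_i,o)$ and $c'\in U(b_j,o)$. Hence $(a_i\cdot o)_c\le7$ and $(b_j\cdot o)_c\le8$, that is,
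\[
d(o,a_i)\ge d(o,c)+d(c,a_i)-14,\qquad d(o,b_j)\ge d(o,c)+d(c,b_j)-16 .
\]
Adding these and using the triangle inequality gives $(a_i\cdot b_j)_o\ge N-15$. So the products tend to infinity.

\smallskip
\emph{Case 2: $x$ and $y$ cross.} Choose $c\in U(x,y)$. For large $i$ and $j$ we have $c\in U(a_i,b_j)$, so $(a_i\cdot b_j)_o\le d(o,c)+7$.

\smallskip
\emph{Case 3: one of the limits, say $x$, lies in $\M$.} We claim that every loop $b$ satisfies
\[
(a_i\cdot b)_x\le22\quad\text{for all large } i .
\]
This is clear if $d(b,x)\le1$. Otherwise, Lemma~\ref{lemma:path} gives $c\in U(x,b)$ with $d(b,c)\ge d(b,x)-1$. By Lemma~\ref{lemma:geodesic},
\[
d(c,x)\le 14+d(b,x)-d(b,c)\le15 .
\]
For large $i$ we have $c\in U(a_i,b)$, so $(a_i\cdot b)_x\le 7+15$, as claimed. Taking $b=b_j$, we find that for every $j$ and all large $i$, $(a_i\cdot b_j)_o\le d(o,x)+22$. So the products do not tend to infinity.
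\end{proof}

\section{The boundary of the ray graph}\label{section:boundary}

\subsection{Bijection}

\begin{theorem}\label{theorem:bijection}
Let $l$ be a high-filling ray. All sequences of loops which converge to $l$ on the circle represent the same point $\tilde F(l)\in\partial\RG$. This applies to $P(a,l)$ for every loop $a$. The map $\tilde F:\HC\to\partial\RG$ is onto, and its fibers are the cliques of high-filling rays. If a long ray $l$ is not high-filling, then no path $P(a,l)$ represents a point of $\partial\RG$.
\end{theorem}

\begin{proof}
A high-filling ray $l$ crosses every loop, so $P(a,l)$ is infinite and converges to $l$ by Lemma~\ref{lemma:path}. Proposition~\ref{prop:criterion} with $x=y=l$ shows that $\tilde F(l)$ is well defined. The same proposition shows that $\tilde F(l)=\tilde F(l')$ if and only if $l\sim l'$. By Theorem~\ref{theorem:components}, this says that $l$ and $l'$ lie in the same clique.

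Let $(a_i)$ be a sequence of loops which represents $\xi\in\partial\RG$. Since $E$ is compact, a subsequence converges on the circle to a ray $x$. Taking both sequences in Proposition~\ref{prop:criterion} to be this subsequence, we see that $x$ is high-filling, and then $\tilde F(x)=\xi$. Thus $\tilde F$ is onto. Finally, if $P(a,l)$ represents a boundary point, then it is infinite and converges to $l$, so $l$ is high-filling by the same argument.
\end{proof}

Recall that $\E$ is the set of cliques, with the quotient topology from $\HC$. By Theorem~\ref{theorem:bijection}, $\tilde F$ descends to a bijection $F:\E\to\partial\RG$, which sends the clique of $l$ to the class of $P(a,l)$.

\subsection{Homeomorphism}

\begin{theorem}\label{theorem:homeo}
The map $\tilde F$ is continuous and closed. Hence $F$ is a homeomorphism from $\E$ to $\partial\RG$.
\end{theorem}

\begin{proof}
Let $(l_n)$ be a sequence in $\HC$. Going far enough along $P(o,l_n)$, we find a loop $a_n$ which is within $1/n$ of $l_n$ on the circle and satisfies $(a_n\cdot\tilde F(l_n))_o\ge n$. Then $(a_n)$ and $(l_n)$ have the same subsequential limits on the circle. By \eqref{eq:hyperbolic}, $(a_n)$ represents a point $\xi\in\partial\RG$ if and only if $\tilde F(l_n)\to\xi$.

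Suppose that $l_n\to l\in\HC$. Then $a_n\to l$, so $(a_n)$ represents $\tilde F(l)$, and $\tilde F(l_n)\to\tilde F(l)$. Thus $\tilde F$ is continuous.

Suppose instead that all the $l_n$ lie in a closed subset $A$ of $\HC$, and that $\tilde F(l_n)\to\xi$. Then $(a_n)$ represents $\xi$. As in the proof of Theorem~\ref{theorem:bijection}, a subsequence of $(a_n)$ converges on the circle to some $l\in\HC$ with $\tilde F(l)=\xi$. The corresponding subsequence of $(l_n)$ also converges to $l$, so $l\in A$ and $\xi\in\tilde F(A)$. Thus $\tilde F$ is closed.

A continuous closed surjection is a quotient map, so the induced bijection $F$ is a homeomorphism.
\end{proof}

\end{document}
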